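\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\Lambda_{\mathrm{sph}}}
\newcommand{\Lp}{\Lambda_{*,p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}

\title{Normal conformal metrics on $\R^4$ with $Q$-curvature $1-|x|^p$:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyder and Martinazzi proved that the problem
$$\Delta^2u=(1-|x|^p)e^{4u}\ \text{ in }\R^4,\qquad
\int_{\R^4}(1-|x|^p)e^{4u}dx=\Lambda$$
has a normal solution exactly when $0<p<4$ and $2\pi^2(4+p)\le\Lambda<16\pi^2$.
We give a short, self-contained proof. All admissible values of $\Lambda$,
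including the endpoint, are obtained by minimizing a functional of one real
variable, whose coercivity follows from the Cauchy--Schwarz inequality. No
approximation or blow-up analysis is needed.

We also recover the asymptotic and compactness statements that accompany this
theorem, and show that the known $\log\log$ bound at the endpoint is an equality.
\end{abstract}

\section{Introduction}

A conformal metric $e^{2u}|dx|^2$ on $\R^4$ has $Q$-curvature $K$ when
$\Delta^2u=Ke^{4u}$. The solution $u$ is called \emph{normal} if
$Ke^{4u}\in L^1(\R^4)$ and, for some $c\in\R$,
\begin{equation}\label{normal}
u=\cP(Ke^{4u})+c,\qquad\text{where}\quad
\cP f(x):=\frac1{8\pi^2}\int_{\R^4}\log\left(\frac{|y|}{|x-y|}\right)f(y)\,dy.
\end{equation}
Solutions are understood to be continuous, which is no restriction
(Remark \ref{remreg}).

Normal solutions appear as limits of rescaled metrics in prescribed curvature
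problems. For sign-changing curvatures the limiting function $K$ need not be
constant, as was found by Borer, Galimberti and Struwe \cite{BGS} on surfaces and
by Galimberti \cite{Gal} in dimension four. Struwe \cite{Str} excluded normal
solutions when $K-1$ is a negative definite quartic form and asked about the
quadratic case. Hyder and Martinazzi \cite{HM} answered him by determining, for
every $p>0$, the values of $\Lambda$ for which
\begin{equation}\label{P}
\Delta^2u=(1-|x|^p)e^{4u}\quad\text{in }\R^4,\qquad
\int_{\R^4}(1-|x|^p)e^{4u}dx=\Lambda
\end{equation}
has a normal solution. The purpose of this note is to give a simpler proof of
their theorem. The two thresholds are
$$\Lp:=2\pi^2(4+p),\qquad \Ls:=16\pi^2.$$

We first state the necessary condition.

\begin{thm}\label{thmA}
Let $p>0$ and $\Lambda\in\R$. If \eqref{P} has a normal solution, then
$\Lp\le\Lambda<\Ls$, and in particular $p<4$.
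\end{thm}

As in \cite{HM}, the upper bound comes from a Pohozaev identity. There the
identity requires pointwise decay of $u$, which is delicate to establish when
$\Lambda=\Lp$. Li and Wei \cite{LW} prove it assuming either radial symmetry or
$|K|e^{4u}\le C|x|^{-4}$, and obtain lower bounds for $\Lambda$ from Jensen's
inequality, as we do; see also Huang, Ye and Zhou \cite{HYZ}. Like \cite{LW}, we
follow Xu \cite{Xu} in symmetrizing a double integral. We do so with a smooth
cut-off, a device familiar from the weak vorticity formulation of the Euler
equations \cite{Sch}. The kernel is then bounded, and no pointwise estimate of $u$
is needed.

The necessary condition is also sufficient.

\begin{thm}\label{thmB}
Let $p\in(0,4)$ and $\Lambda\in[\Lp,\Ls)$. Then \eqref{P} has a radially symmetric
normal solution. Moreover every normal solution, radial or not, behaves as follows
as $|x|\to\infty$. We have
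\begin{equation}\label{der}
|\nabla^\ell u(x)|=O(|x|^{-\ell}),\qquad \ell=1,2,3.
\end{equation}
If $\Lambda>\Lp$, there is a constant $C$ such that
\begin{equation}\label{exp1}
u(x)=-\frac{\Lambda}{8\pi^2}\log|x|+C+O(|x|^{-\alpha})
\end{equation}
whenever $0\le\alpha\le1$ and $\alpha<\frac{\Lambda-\Lp}{2\pi^2}$.
If $\Lambda=\Lp$, then
\begin{equation}\label{exp2}
u(x)=-\frac{\Lp}{8\pi^2}\log|x|-\frac12\log\log|x|+O(1).
\end{equation}
\end{thm}

Existence is the main part of \cite{HM}. For $\Lambda>\Lp$ it is obtained there by
solving a problem with curvature $(\lambda-|x|^p)e^{-|x|^2}$, using a theorem of
Chang and Chen \cite{CC}, and then performing a blow-up analysis as $\lambda\to0$,
which uses Lin's classification \cite{Lin}. The endpoint $\Lambda=\Lp$ takes a
second limit, with a quantization theorem and an argument that excludes loss of
curvature at infinity. Bernardini \cite{Ber} follows the same plan in the plane.

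We instead minimize directly. The functional is of the classical type used by
McOwen \cite{McO} and in \cite{CC}. The closest precedent is the work of Cheng and
Lin \cite{CL}, which, as noted in \cite{Ber}, gives the planar result in the open
interval by means of a weighted Moser--Trudinger inequality. Two observations make
the present proof short. First, in the variable $t=\log|x|$ the only inequality
required is that of Cauchy--Schwarz, as in the subcritical case of Moser's argument
\cite{Mos}. Second, the region where $K<0$ requires no compactness, because Fatou's
lemma has the favourable sign there. It only has to allow \emph{one} competitor of
finite energy, and a $\log\log|x|$ correction provides one even when
$\Lambda=\Lp$.

For radial solutions, \cite{HM} proves the upper bound in \eqref{exp2} with error
$o(\log\log|x|)$ and asks whether equality holds. Formula \eqref{exp2} shows that
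it does.

The last statement is the compactness theorem through which \cite{HM} reaches the
endpoint. We do not need it for that purpose, but it too can be proved without
blow-up analysis.

\begin{thm}\label{thmC}
Let $p\in(0,4)$ and let $u_j$ be radial normal solutions of \eqref{P} with total
curvatures $\Lambda_j\to\bar\Lambda\in[\Lp,\Ls)$. Then a subsequence converges
locally uniformly to a radial normal solution with total curvature $\bar\Lambda$.
\end{thm}

The proof of the characterization of the admissible $(p,\Lambda)$ is contained in
Sections \ref{secA} and \ref{secEx}. We do not discuss the separate results of
\cite{HM} on the limit $\Lambda\uparrow\Ls$ and on $K=1+|x|^p$. Throughout we write
$$K(x)=1-|x|^p,\qquad \beta=\frac{\Lambda}{8\pi^2},\qquad \beta_*=1+\frac p4,$$
so that the condition $\Lp\le\Lambda<\Ls$ reads $\beta_*\le\beta<2$.

\section{Preliminaries and proof of Theorem \ref{thmA}}\label{secA}

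We use the following standard facts about the logarithmic potential. If
$f\in L^1(\R^4)\cap L^2_{loc}(\R^4)$, then $\cP f$ is continuous, $\cP f(0)=0$, and
$\Delta^2\cP f=f$ in the sense of distributions. If $f$ is also locally bounded,
then $\cP f\in C^3$ and its derivatives up to order three can be taken under the
integral sign. We denote by $\bar w(r)$ the mean of a function $w$ over
$\partial B_r$.

\begin{lem}\label{lemmean}
For $f\in L^1(\R^4)\cap L^2_{loc}(\R^4)$ set
\begin{equation}\label{mV}
m(t):=\frac1{8\pi^2}\int_{|y|<e^t}f\,dy,\qquad V(t):=-\int_{-\infty}^tm(s)\,ds.
\end{equation}
Then $|\overline{\cP f}(e^t)-V(t)|\le\|f\|_{L^1}$ for all $t\in\R$. In particular,
if $\int_{\R^4}f\,dy=8\pi^2\beta$, then $\overline{\cP f}(r)=-(\beta+o(1))\log r$
as $r\to\infty$.
\end{lem}

\begin{proof}
Let $|y|=s$. The function $\Delta_x\log|x-y|=2|x-y|^{-2}$ is harmonic in $B_s$, so
its mean over $|x|=r<s$ is $2s^{-2}$. Hence for $r\le s$ the mean of $\log|x-y|$
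over $|x|=r$ is $\log s+\frac{r^2}{4s^2}$. This mean is symmetric in $r$ and $s$,
so it always differs from $\log\max\{r,s\}$ by at most $\frac14$. By Fubini's
theorem, $\overline{\cP f}(e^t)$ therefore differs by at most $\|f\|_{L^1}$ from
$$-\frac1{8\pi^2}\int_{|y|<e^t}(t-\log|y|)f(y)\,dy=V(t).$$
The last assertion follows from $V'(t)=-m(t)\to-\beta$ as $t\to\infty$.
\end{proof}

If $u$ is a normal solution of \eqref{P}, then $(1+|x|^p)e^{4u}\in L^1(\R^4)$,
because $1+|x|^p\le2|K|$ for large $|x|$. This is all that the Pohozaev identity
requires.

\begin{prop}\label{poho}
Every normal solution of \eqref{P} satisfies
\begin{equation}\label{eqpoho}
\frac p4\int_{\R^4}|x|^pe^{4u}dx=\Lambda\left(1-\frac{\Lambda}{\Ls}\right).
\end{equation}
\end{prop}

\begin{proof}
Let $f=Ke^{4u}$. Fix $\chi\in C_c^\infty(\R^4)$ equal to $1$ near the origin and
put $X_R(x)=\chi(x/R)\,x$. The Lipschitz constant of $X_R$ does not depend on $R$,
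and $X_R(x)=x$ on any given ball once $R$ is large. Integration by parts and
dominated convergence give, as $R\to\infty$,
$$\int f\,X_R\cdot\nabla u\,dx
=-\frac14\int f\dv X_R\,dx+\frac p4\int\chi\Big(\frac xR\Big)|x|^pe^{4u}dx
\ \longrightarrow\ -\Lambda+\frac p4\int|x|^pe^{4u}dx.$$
On the other hand $\nabla u(x)=-\frac1{8\pi^2}\int\frac{x-y}{|x-y|^2}f(y)\,dy$.
Since $fX_R$ is bounded with compact support, we may apply Fubini's theorem and
symmetrize in $x$ and $y$:
$$\int f\,X_R\cdot\nabla u\,dx
=-\frac1{16\pi^2}\iint\frac{(X_R(x)-X_R(y))\cdot(x-y)}{|x-y|^2}\,f(x)f(y)\,dx\,dy.$$
The quotient is bounded uniformly in $R$ and tends to $1$ pointwise, so the
right-hand side tends to $-\Lambda^2/\Ls$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Jensen's inequality on spheres and Lemma \ref{lemmean},
$$\infty>\int_{|x|>2}|x|^pe^{4u}dx\ge2\pi^2\int_2^\infty r^{3+p}e^{4\bar u(r)}dr
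=\int_2^\infty r^{3+p-4\beta+o(1)}dr.$$
Thus $4\beta\ge4+p$, that is $\Lambda\ge\Lp>0$. The left-hand side of
\eqref{eqpoho} is positive, so $\Lambda<\Ls$.
\end{proof}

\begin{rem}\label{remreg}
If \eqref{normal} is only assumed almost everywhere, continuity follows from the
argument of Brezis and Merle \cite{BM}. Write $Ke^{4u}=f_1+f_2$ on $B_{2R}$, with
$f_1$ bounded and $\|f_2\|_{L^1}\le\pi^2$. For $x\in B_R$ we have
$8u(x)\le C+\pi^{-2}\int_{B_{2R}}\log\frac{3R}{|x-y|}|f_2(y)|\,dy$, and Jensen's
inequality gives $e^{8u}\in L^1(B_R)$. Hence $Ke^{4u}\in L^2_{loc}$, and its
potential is continuous.
\end{rem}

\section{Proof of Theorem \ref{thmB}}

\subsection{Existence}\label{secEx}

Fix $\beta\in[\beta_*,2)$. For a function $U$ of $t=\log|x|$ we have
$\Delta^2U=e^{-4t}(U''''-4U'')$. We therefore set $k(t):=e^{4t}(1-e^{pt})$, which
is positive for $t<0$ and negative for $t>0$, and define
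$$E(U):=\frac12\int_\R(U'')^2dt+2\int_{-\infty}^0(U')^2dt
+2\int_0^\infty(U'+\beta)^2dt,\qquad Z(U):=\int_\R ke^{4U}dt.$$
We shall minimize
$$J(U):=E(U)-\beta\log Z(U)$$
over the set
$$\cA:=\big\{U\in H^2_{loc}(\R):\ U(0)=0,\ E(U)<\infty,\ ke^{4U}\in L^1(\R),\
Z(U)>0\big\}.$$
By the Cauchy--Schwarz inequality, every $U\in\cA$ satisfies
\begin{equation}\label{CS}
|U(t)+\beta\max\{t,0\}|\le\sqrt{E(U)|t|/2},\qquad t\in\R.
\end{equation}

\begin{lem}\label{lemmin}
The set $\cA$ is not empty, and $J$ attains its infimum on $\cA$.
\end{lem}

\begin{proof}
\emph{Step 1: a competitor.} Here we use $\beta\ge\beta_*$. For $M\ge1$ let
$U_M(t)=0$ for $t\le0$ and
$$U_M(t)=-\beta(t-\arctan t)-M\log(1+t^2)\quad\text{for }t>0.$$
Then $U_M\in H^2_{loc}(\R)$ and $E(U_M)<\infty$. Since $4\beta\ge4+p$, we have
$|k|e^{4U_M}\le e^{2\pi\beta}(1+t^2)^{-4M}$ for $t>0$. Hence
$Z(U_M)\to\int_{-\infty}^0k\,dt>0$ as $M\to\infty$, and $U_M\in\cA$ for large $M$.

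\emph{Step 2: coercivity.} Here we use $\beta<2$. Fix $\gamma\in(\beta,2)$. For
$U\in\cA$ and $t<0$, \eqref{CS} gives $4U(t)\le2\gamma|t|+E(U)/\gamma$, so
\begin{equation}\label{dom}
0<k(t)e^{4U(t)}\le e^{E(U)/\gamma}e^{(4-2\gamma)t},\qquad t<0.
\end{equation}
As $k\le0$ for $t\ge0$, it follows that $Z(U)\le Ce^{E(U)/\gamma}$, and thus
$$J(U)\ge\Big(1-\frac\beta\gamma\Big)E(U)-C.$$

\emph{Step 3: passage to the limit.} Let $(U_j)$ be a minimizing sequence. By
Step 2, $E(U_j)$ is bounded. Since $-\beta\log Z(U_j)\le J(U_j)\le C$, the numbers
$Z(U_j)$ stay away from zero. Along a subsequence $U_j\to U$ weakly in $H^2_{loc}$
and locally uniformly, with $E(U)\le\liminf E(U_j)$. We apply dominated convergence
on $(-\infty,0)$, using \eqref{dom}, and Fatou's lemma to $-ke^{4U_j}\ge0$ on
$(0,\infty)$. This gives $ke^{4U}\in L^1(\R)$ and $Z(U)\ge\limsup Z(U_j)>0$. So
$U\in\cA$ and $J(U)\le\liminf J(U_j)$.
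\end{proof}

\begin{proof}[Proof of the existence statement]
Let $U$ be a minimizer and $Z=Z(U)$. If $\varphi\in C_c^\infty(\R)$, then
$\varphi-\varphi(0)$ is bounded, so $U+s(\varphi-\varphi(0))\in\cA$ for small $|s|$.
Differentiating $J$ at $s=0$ we find
$$\int_\R(U''\varphi''+4U'\varphi')\,dt-4\beta\varphi(0)
=\frac{4\beta}Z\int_\R ke^{4U}(\varphi-\varphi(0))\,dt.$$
The terms containing $\varphi(0)$ cancel. Hence $U''''-4U''=\frac{4\beta}Zke^{4U}$
on $\R$, and $U$ is smooth. The function
$$u(x):=U(\log|x|)+\frac14\log\frac{4\beta}Z$$
then solves $\Delta^2u=f:=Ke^{4u}$ in $\R^4\setminus\{0\}$, with $f\in L^1(\R^4)$ and
$$\int_{\R^4}f\,dx=2\pi^2\cdot\frac{4\beta}Z\int_\R ke^{4U}dt=8\pi^2\beta=\Lambda.$$

It remains to check that $u$ is normal. By \eqref{CS}, $u=o(|\log r|)$ as
$r=|x|\to0$ and $u=O(\log r)$ as $r\to\infty$. In particular
$f\in L^2_{loc}(\R^4)$, so $\cP f$ is continuous. Being radial, $\cP f$ is
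$O(\log r)$ at infinity by Lemma \ref{lemmean}. The difference $u-\cP f$ is radial
and biharmonic in $\R^4\setminus\{0\}$, so
$$u-\cP f=c+c_1\log r+c_2r^{-2}+c_3r^2.$$
The behaviour at the origin forces $c_1=c_2=0$, and the behaviour at infinity
forces $c_3=0$. Thus $u$ extends continuously to the origin and satisfies
\eqref{normal}.
\end{proof}

\subsection{Asymptotic behaviour}\label{secAs}

Let $u$ be any normal solution of \eqref{P}, and put $f=Ke^{4u}$ and
$\delta=4(\beta-\beta_*)=\frac{\Lambda-\Lp}{2\pi^2}\ge0$. We rewrite
\eqref{normal} as
\begin{equation}\label{rep}
u(x)+\beta\log|x|=u(0)+\frac1{8\pi^2}\int_{\R^4}
\log\left(\frac{|x||y|}{|x-y|}\right)f(y)\,dy.
\end{equation}
Let $|x|\ge2$. For $|y|<1$ the kernel is $\log|y|+O(1)$. For $|y|\ge1$ it is at
least $-\log2$, while $f(y)\le0$. So \eqref{rep} is bounded above (compare
\cite[Lemma 2.3]{HM}), and consequently
\begin{equation}\label{fdecay}
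|f(y)|\le C(1+|y|)^{-4-\delta}.
\end{equation}
Below, $D$ denotes the ball $B_{|x|/2}(x)$.

\begin{proof}[Proof of \eqref{der}]
Differentiating \eqref{normal} and using \eqref{fdecay} on $D$, we get
\[|\nabla^\ell u(x)|\le C\int_{\R^4}\frac{|f(y)|}{|x-y|^\ell}dy
\le\frac{C\|f\|_{L^1}}{|x|^\ell}+\frac C{|x|^4}\int_D\frac{dy}{|x-y|^\ell}
\le\frac C{|x|^\ell}.\qedhere\]
\end{proof}

\begin{proof}[Proof of \eqref{exp1}]
We may assume $\alpha>0$. Since $\alpha<\delta$, both $|y|^\alpha f$ and $f\log|y|$
are integrable. So \eqref{rep} is a constant plus
$\frac1{8\pi^2}\int\log\frac{|x|}{|x-y|}f(y)\,dy$. By \eqref{fdecay}, the ball $D$
contributes $O(|x|^{-\delta})$ to this integral. Outside $D$ we have
$$\left|\log\frac{|x|}{|x-y|}\right|\le\log\left(1+\frac{2|y|}{|x|}\right)
\le C\frac{|y|^\alpha}{|x|^\alpha},$$
so the rest contributes $O(|x|^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of \eqref{exp2}]
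For later use we begin with an arbitrary $\beta\ge\beta_*$. Let $m$ and $V$ be as
in \eqref{mV}. By \eqref{der} the oscillation of $u$ on $\partial B_r$ is bounded
in $r$, so Lemma \ref{lemmean} gives
\begin{equation}\label{defa}
a:=\sup_{x\ne0}|u(x)-u(0)-V(\log|x|)|<\infty.
\end{equation}
Set $W(t):=u(0)+V(t)+\beta_*t$. For $t\ge1$ the function $m$ decreases strictly to
$\beta$, so $W'=\beta_*-m$ is negative and increases to $\beta_*-\beta$. Moreover
$W''(t)=\frac14e^{4t}(e^{pt}-1)\,\overline{e^{4u}}(e^t)$, whence
$$A^{-1}e^{4W}\le W''\le Ae^{4W}\quad\text{for }t\ge1,\qquad A=A(p,a).$$
Since $W''$ is integrable on $[1,\infty)$ and $W$ decreases, $W\to-\infty$. We
multiply by $-2W'$ and integrate over $(t,\infty)$:
$$\frac1{2A}e^{4W}\le(W')^2-(\beta-\beta_*)^2\le\frac A2e^{4W}.$$
The first inequality gives $(e^{-2W})'\ge\sqrt{2/A}$, so
$e^{-2W(t)}\ge\sqrt{2/A}\,(t-1)$. In terms of $u$, this yields
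\begin{equation}\label{tail}
|x|^pe^{4u(x)}\le\frac{C(p,a)}{|x|^4(\log|x|)^2}\quad\text{for }|x|\ge e^2.
\end{equation}
If $\beta=\beta_*$, the second inequality also gives $(e^{-2W})'\le\sqrt{2A}$. Then
$W(t)=-\frac12\log t+O(1)$, which by \eqref{defa} is \eqref{exp2}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

We need only an a priori bound.

\begin{lem}\label{lembound}
Let $\Lambda_1<\Ls$ and let $u$ be a radial normal solution of \eqref{P} with
$\Lambda\le\Lambda_1$. Then, with $C=C(p,\Lambda_1)$,
\begin{equation}\label{bound}
|u(0)|\le C,\qquad
(1+|x|^p)e^{4u(x)}\le\frac C{(1+|x|)^4\log^2(2+|x|)}\quad\text{in }\R^4.
\end{equation}
\end{lem}

\begin{proof}
All constants depend only on $p$ and $\Lambda_1$. By Theorem \ref{thmA},
\eqref{eqpoho} and the identity $\int e^{4u}dx=\Lambda+\int|x|^pe^{4u}dx$,
\begin{equation}\label{mass}
\int_{\R^4}|x|^pe^{4u}dx\ge\frac1C,\qquad\int_{\R^4}(1+|x|^p)e^{4u}dx\le C.
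\end{equation}
As $u$ is radial, Lemma \ref{lemmean} shows that $a\le C$ in \eqref{defa}, so
\eqref{tail} holds with a uniform constant. The function $m$ increases from $0$ on
$(-\infty,0]$ and then decreases to $\beta>0$. Hence $0<m\le C$, $V\le0$ and
$u\le u(0)+C$. In particular $\Lp\le\int_{B_1}e^{4u}dx\le Ce^{4u(0)}$, so
$u(0)\ge-C$. It now suffices to show that $u(0)\le C$, and we may assume $u(0)>0$.

Put $Y(t):=u(0)+V(t)+t$, so that $|x|^4e^{4u(x)}$ is comparable to
$e^{4Y(\log|x|)}$. Then $\int_\R e^{4Y}dt\le C$ by \eqref{mass}. Since $Y'=1-m$, we
also have $|Y'|\le C$, and $Y$ is concave on $(-\infty,0]$. We bound $Y$ from below
at the two points $0$ and $t_0:=-u(0)$.

By \eqref{mass} and \eqref{tail}, for $T\ge2$ the region $|\log|x||>T$ contributes
at most $C(e^{-pT}+T^{-1})$ to $\int|x|^pe^{4u}dx$. Fix $T=T(p,\Lambda_1)$ so that
this is less than half the lower bound in \eqref{mass}. Then $Y\ge-C$ at some point
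of $[-T,T]$, and hence $Y(0)\ge-C$. Next, $u\le u(0)+C$ gives
$m(t)\le Ce^{4(t-t_0)}$, so $Y(t_0)=-\int_{-\infty}^{t_0}m\,dt\ge-C$. By concavity
$Y\ge-C$ on all of $[t_0,0]$, and therefore
\[u(0)=|t_0|\le C\int_{t_0}^0e^{4Y}dt\le C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Lemma \ref{lembound} applies with $\Lambda_1=\sup_j\Lambda_j<\Ls$. The majorant in
\eqref{bound} is bounded and integrable, so differentiating \eqref{normal} gives
$|\nabla u_j|\le C$. By the Arzel\`a--Ascoli theorem a subsequence converges locally
uniformly to a radial function $u$. Dominated convergence, with the same majorant,
gives $u=\cP(Ke^{4u})+u(0)$ and $\int_{\R^4}Ke^{4u}dx=\bar\Lambda$.
\end{proof}

\end{document}
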